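\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\title{Extremal Homology of Polycubes in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest rank of the $k$-th homology group of a $d$-dimensional polycube with $n$ tiles. This problem was raised by Malen and Rold\'an-Roa, and the literature treats only the top degree $k=d-1$. The maximum is asymptotic to $\lambda_{d,k}n$, and we estimate $\lambda_{d,k}$ from both sides for all $d$ and $k$. When $k/d$ is bounded away from $0$ and $1$, it is within a constant factor of $2^{d-k}\binom dk$, the number of $k$-faces of a cube. The largest total Betti number has order $3^d/\sqrt d$ per tile. In a fixed degree the face count is far from the truth, and $\lambda_{d,k}=2^dd^{\,k-\sqrt{2k}+O(1)}$. We also show that $\lambda_{d,d-2}=d-O(1)$. The proofs rest on an exact crystallization theorem: among all unions of lattice cubes, in every dimension and degree, the best ratio of homology to volume is achieved by a pattern of period two.
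\end{abstract}

\section{Introduction}

A \emph{tile} is a closed unit cube of the standard tessellation of $\mathbb R^d$. A \emph{cluster} is a finite nonempty union of tiles, and a \emph{polycube} is a cluster with connected interior. For $d=2$ the polycubes are the polyominoes. We write $|A|$ for the number of tiles of $A$ and $\beta_k(A)$ for its $k$-th Betti number. Coefficients lie in a fixed field, such as $\mathbb Z_2$, and none of our estimates depends on this field.

\begin{definition}
For $1\le k\le d-1$, let $f_{d,k}(n)$ be the maximum of $\beta_k(A)$ over polycubes $A\subset\mathbb R^d$ with $n$ tiles, and put
\[
\lambda_{d,k}=\lim_{n\to\infty}\frac{f_{d,k}(n)}{n}.
\]
For $d,k\ge0$, let $\mu_{d,k}$ be the supremum of $\beta_k(A)/|A|$ over all clusters $A\subset\mathbb R^d$.
\end{definition}

The limit exists by Lemma \ref{L:limit}, and $\lambda_{d,k}\le\mu_{d,k}$. Thus the least number of tiles in a polycube with $\beta_k\ge h$ is asymptotic to $h/\lambda_{d,k}$.

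In \cite{KR}, Kahle and Rold\'an proved that $\lambda_{2,1}=1/2$. In \cite{MR}, Malen and Rold\'an-Roa solved the planar problem exactly, and they closed by asking for the maximal ranks of homology in higher dimensions. In \cite{MMR}, Malen, Manin and Rold\'an answered this in the top degree, using perfect codes in the Lee metric to show that $\lambda_{d,d-1}=(d-1)/d$. Hyperbolic tessellations are considered in \cite{EPR}, related extremal questions for Rips, \v Cech and flag complexes in \cite{Goff,EP,Ada}, and random cubical sets in \cite{WW,HT}.

The top degree is special. There $\beta_{d-1}$ counts the bounded components of the complement, and each of these uses at least $2d$ facets of tiles. To our knowledge, no published work gives the growth of $\lambda_{d,k}$ in the lower degrees. Here we treat all degrees at once. Table \ref{T:summary} shows the main regimes.

\begin{table}[h]
\centering
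\begin{tabular}{c|c|c}
degree & homology per tile & reference\\ \hline
$k=d-1$ & $(d-1)/d$ & \cite{MMR}\\
$k=d-2$ & $d-O(1)$ & Theorem \ref{T:codim}\\
$k=d-r$, $r$ fixed & $\Theta(d^{r-1})$ & Theorem \ref{T:codim}\\
$\varepsilon d\le k\le(1-\varepsilon)d$ & $\Theta\bigl(2^{d-k}\binom dk\bigr)$ & Theorem \ref{T:main}\\
$k$ fixed & $2^dd^{\,k-\sqrt{2k}+O(1)}$ & Theorem \ref{T:fixed}\\
all degrees together & $\Theta(3^d/\sqrt d)$ & Theorem \ref{T:total}
\end{tabular}
\caption{The largest Betti numbers of polycubes as $d\to\infty$.}
\label{T:summary}
\end{table}

\section{Statement of Main Results}

Our benchmark is the number of $k$-faces of a tile,
\[
\Phi_{d,k}=2^{d-k}\binom dk .
\]
Counting cells gives $\mu_{d,k}\le\Phi_{d,k}$. The first theorem determines, up to an absolute constant in the exponent, how much is lost in this inequality. Throughout, $\log$ has base two.

\begin{theorem}\label{T:main}
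There are absolute constants $\kappa_1,\kappa_2>0$ with the following property. For $1\le k\le d-1$, put
\[
R=\frac{d}{\min\{k,d-k\}},\qquad
E=\begin{cases}\min\{\sqrt k,\ \log R\}&\text{if }k\le d/2,\\ 1&\text{if }k>d/2.\end{cases}
\]
Then
\[
R^{-\kappa_1E}\,\Phi_{d,k}\le\lambda_{d,k}\le\mu_{d,k}\le R^{-\kappa_2E}\,\Phi_{d,k}.
\]
In particular, $\lambda_{d,k}=\Theta_\varepsilon(\Phi_{d,k})$ for $\varepsilon d\le k\le(1-\varepsilon)d$.
\end{theorem}

Write $\beta(A)=\sum_{k\ge1}\beta_k(A)$.

\begin{theorem}\label{T:total}
Let $d\ge2$. Every cluster $A\subset\mathbb R^d$ satisfies $\beta(A)\le 3^d|A|/\sqrt{6d}$. Conversely, there is an absolute constant $\kappa>0$ such that, for all $n\ge n_0(d)$, some polycube with $n$ tiles has $\beta(A)\ge\kappa\,3^dn/\sqrt d$.
\end{theorem}

At the two ends of the range we can be more precise.

\begin{theorem}\label{T:fixed}
For each $k\ge1$ there is $\kappa>0$ such that, for all large $d$,
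\[
\kappa\,2^dd^{\,k-\sqrt{2k}-1}\le\lambda_{d,k}\le\kappa^{-1}2^dd^{\,k-\sqrt{2k}+7}.
\]
Moreover, $\lambda_{d,2}=\Theta(2^d)$ and $\lambda_{d,3}=\Theta(d\,2^d)$.
\end{theorem}

\begin{theorem}\label{T:codim}
For fixed $r\ge2$ we have $\lambda_{d,d-r}=\Theta(d^{r-1})$. For $r=2$ and $d\ge3$,
\[
d-O(1)\le\lambda_{d,d-2}\le\mu_{d,d-2}\le d .
\]
\end{theorem}

These results come from an exact solution of the problem for clusters, in the form of a finite formula. A \emph{code} is a set of words $C\subseteq\{0,1\}^d$. Its \emph{crystal} $A_C$ is the union of the tiles $z+[0,1]^d$ with $z\in\mathbb Z^d$ and $z\bmod2\in C$. For $x\in\{0,1\}^d$, define a simplicial complex and a number by
\begin{gather*}
K_x(C)=\{I\subseteq[d]:\text{some }c\in C\text{ agrees with }x\text{ on }I\},\\
F_k(C)=\sum_{x\in\{0,1\}^d}\widetilde\beta_{k-1}(K_x(C)).
\end{gather*}

\begin{theorem}[Crystallization]\label{T:crystal}
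For all $d$ and $k$,
\[
\mu_{d,k}=\max_{\emptyset\ne C\subseteq\{0,1\}^d}\frac{F_k(C)}{|C|}.
\]
The value $\mu_{d,k}$ is approached by large cubical pieces of the crystal of any maximizing code.
\end{theorem}

For example, the even-weight code gives the checkerboard and has $F_{d-1}(C)=|C|$. The code $\{0\cdots0,1\cdots1\}$ gives the body-centered pattern and has $F_1(C)=2^d-2$.

Section \ref{S:back} collects background and proves two general inequalities. Section \ref{S:crystal} proves Theorem \ref{T:crystal} and passes from clusters to polycubes. The upper bounds are in Section \ref{S:obst} and the constructions are in Section \ref{S:constr}. We combine them in Section \ref{S:proofs}.

\section{Background and Preliminary Results}\label{S:back}

\subsection{Basic Definitions and Terminology}

A simplicial complex is \emph{generated} by given sets if it consists of all their subsets. For example, $K_x(C)$ is generated by the $|C|$ sets $\{i:c_i=x_i\}$. We write $K[X]$ for the subcomplex induced on $X$, and
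\[
b_k(K)=\widetilde\beta_{k-1}(K).
\]
Thus $b_k$ is the rank of the homology of the augmented chain complex at the faces with $k$ elements. We have $b_0(K)=1$ if $K=\{\emptyset\}$, and $b_0(K)=0$ otherwise. The void complex, which has no faces at all, has $b_k=0$ for all $k$.

If $K$ has $n_j$ faces with $j$ elements, then
\begin{equation}\label{E:faces}
n_k-n_{k-1}-n_{k+1}\le b_k(K)\le n_k.
\end{equation}
If the vertices are ordered, let $\lk_<(v)$ be the part of the link of $v$ induced on the vertices before $v$. Adding the vertices one at a time gives
\begin{equation}\label{E:links}
b_k(K)\le\sum_v b_{k-1}(\lk_<(v))\qquad(k\ge1).
\end{equation}
We also use three known theorems.
\begin{itemize}
\item \emph{Nerve theorem} \cite{Bj}. A complex generated by nonempty sets is homotopy equivalent to their nerve.
\item \emph{Alexander duality} \cite{BT}. If $K$ is a complex on $[d]$ and $K^*=\{J:[d]\setminus J\notin K\}$, then $b_{d-r}(K)=b_{r-1}(K^*)$.
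\item \emph{The Bj\"orner--Kalai bound} \cite{BK}. A complex on at most $j$ vertices has $\sum_kb_k\le\binom{j}{\lfloor j/2\rfloor}\le2^j/\sqrt{j+1}$.
\end{itemize}
Note that $J\in K_x(C)^*$ if and only if the subcube of $\{0,1\}^d$ through $x$ with directions $J$ is disjoint from $C$.

\begin{lemma}\label{L:limit}
For $1\le k\le d-1$, the limit $\lambda_{d,k}$ exists and is positive.
\end{lemma}

\begin{proof}
Translate two polycubes into $\{x_1\le0\}$ and $\{x_1\ge1\}$ so that each shares a facet with $[0,1]^d$, and add this tile. The result is a polycube homotopy equivalent to their wedge. Hence $f_{d,k}(n+n'+1)\ge f_{d,k}(n)+f_{d,k}(n')$. By Fekete's lemma, $f_{d,k}(n)/(n+1)$ tends to its supremum, which is at most $\Phi_{d,k}$. The supremum is positive because a $(k+1)$-dimensional $3\times\dots\times3$ block without its central tile, multiplied by $[0,1]^{d-k-1}$, has $\beta_k=1$.
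\end{proof}

\subsection{Two General Inequalities}

The next lemma is a standard form of polyhedral Morse theory, which goes back to Banchoff \cite{Ban}. Let $Y$ be a finite subcomplex of the cubical lattice, $v\in\mathbb Z^d$ and $x\in\{0,1\}^d$. The faces of the tile $v-x+[0,1]^d$ that contain $v$ are indexed by their sets of directions $I\subseteq[d]$. Those that lie in $Y$ form a simplicial complex $Y_{v,x}$.

\begin{lemma}\label{L:morse}
For every $x$ and $k$, we have $\beta_k(Y)\le\sum_v b_k(Y_{v,x})$.
\end{lemma}

\begin{proof}
Choose a linear function that is injective on $\mathbb Z^d$, increasing in the coordinates with $x_i=1$, and decreasing in the others. Filter $Y$ by the largest vertex of each cell. The cells with largest vertex $v$ are those indexed by $Y_{v,x}$, and the corresponding quotient of the chain complex of $Y$ is the augmented chain complex of $Y_{v,x}$. Now apply the long exact sequences of the filtration.
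\end{proof}

\begin{lemma}\label{L:sweep}
For $1\le k\le d-1$ and $R$ as in Theorem \ref{T:main},
\[
\mu_{d,k}\le\min\{\Phi_{d-1,k},\Phi_{d-1,k-1}\}\le\Phi_{d,k}/R .
\]
Also, $\beta(A)\le3^d|A|/\sqrt{6d}$ for every cluster $A$.
\end{lemma}

\begin{proof}
For $t\in\mathbb Z$ let $A_t=A\cap\{x_d\le t\}$. We pass from $A_t$ to $A_{t+1}$ in two steps. First add the tiles of $A$ in the layer $t\le x_d\le t+1$. Their bottom facets lie in $A_t$, so the homotopy type does not change. Then add, one at a time, the bottom facets of the tiles of $A$ in the next layer. Thus the homology changes only at $|A|$ steps, in each of which a $(d-1)$-cube $Q$ is attached along a subcomplex $Y$.

Such a step increases $\beta_k$ by at most $\beta_k(Q,Y)$. We have $\beta_k(Q,Y)\le\Phi_{d-1,k}$ and $\beta_k(Q,Y)\le\beta_{k-1}(Y)\le\Phi_{d-1,k-1}$. These two bounds equal $\frac{d-k}{2d}\Phi_{d,k}$ and $\frac kd\Phi_{d,k}$, which proves the first assertion.

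The step increases $\beta$ by at most $\sum_{k\ge0}\beta_k(Y)$. Identify $Q$ with $[0,1]^{d-1}$ and apply Lemma \ref{L:morse} with $x=1\cdots1$. If $v$ has $j$ coordinates equal to $1$, then $Y_{v,x}$ has at most $j$ vertices. Let $J$ be binomial with parameters $d-1$ and $2/3$, so that $\E(J+1)^{-1}\le3/(2d)$. The Bj\"orner--Kalai bound and the Cauchy--Schwarz inequality give
\[
\sum_{k\ge0}\beta_k(Y)\le\sum_j\binom{d-1}{j}\frac{2^j}{\sqrt{j+1}}=3^{d-1}\,\E(J+1)^{-1/2}\le\frac{3^d}{\sqrt{6d}}.\qedhere
\]
\end{proof}

\section{Codes and Crystallization}\label{S:crystal}

We average Lemma \ref{L:morse} over $x$, and then show that crystals lose nothing in that lemma. The splitting in the second half of the proof is a special case of Davis's formula for spaces with a reflection group action \cite{Dav}. We give a direct argument.

\begin{proof}[\textbf{Proof of Theorem \ref{T:crystal}}]
The case $d=0$ is trivial. Let $A$ be a cluster, and for $v\in\mathbb Z^d$ let
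\[
C_v=\{c\in\{0,1\}^d: v-c+[0,1]^d\subseteq A\}.
\]
Then $A_{v,x}=K_x(C_v)$ and $\sum_v|C_v|=2^d|A|$. Averaging Lemma \ref{L:morse} over $x$ gives
\[
\beta_k(A)\le2^{-d}\sum_vF_k(C_v)\le|A|\max_{C\ne\emptyset}\frac{F_k(C)}{|C|}.
\]

Conversely, fix a nonempty code $C$ and let $Y=A_C\cap[0,2M]^d$. Write $e_j=[j,j+1]$. A cell of the box is a product of intervals $e_{j_i}$ for $i\in I$ and of integer points for $i\notin I$. Every integer is an endpoint of intervals of both parities. So the cell lies in $Y$ if and only if $(j_i\bmod2)_{i\in I}$ is the restriction of a word of $C$. This condition does not involve the coordinates outside $I$.

We may therefore change the basis of the $0$-chains in each factor $[0,2M]$, and use the point $0$ together with $\partial e_0,\dots,\partial e_{2M-1}$. Fix $j\in\{0,\dots,2M-1\}^d$ and put $x=j\bmod2$. For $I\in K_x(C)$, take the tensor product whose $i$-th factor is $e_{j_i}$ if $i\in I$ and $\partial e_{j_i}$ otherwise. These basis elements span a subcomplex isomorphic to the augmented chain complex of $K_x(C)$. The remaining basis elements have a factor equal to the point $0$, and they span a complementary subcomplex of dimension $O_d(M^{d-1})$. Each $x$ arises from $M^d$ choices of $j$, so
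\begin{equation}\label{E:box}
\beta_k(Y)=F_k(C)M^d+O_d(M^{d-1}).
\end{equation}
The $|C|M^d$ tiles of $A_C$ inside the box form a cluster that differs from $Y$ in $O_d(M^{d-1})$ cells. Adding one cell changes a Betti number by at most one. Letting $M\to\infty$ gives $\mu_{d,k}\ge F_k(C)/|C|$.
\end{proof}

\subsection{From Clusters to Polycubes}

Call a nonempty code \emph{linked} if each of its words is at Hamming distance one from another of its words. Joining parallel columns of tiles through an outer shell, as in the next proof, is an idea from \cite{MMR}.

\begin{lemma}\label{L:linked}
If $C$ is linked, then $\lambda_{d,k}\ge F_k(C)/|C|$.
\end{lemma}

\begin{proof}
Every tile of $A_C$ lies in an infinite straight column of tiles of $A_C$. So if we add to $A_C\cap[0,2M]^d$ all tiles of the box that touch its boundary, we get a polycube. Only $O_d(M^{d-1})$ cells were added, and \eqref{E:box} gives the claim.
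\end{proof}

\begin{lemma}[Weaving Lemma]\label{L:weave}
Let $1\le k\le d-1$. For nonempty codes $C',C''\subseteq\{0,1\}^{d-2}$,
\begin{equation}\label{E:weave}
\lambda_{d,k}\ge\frac{1}{2(|C'|+|C''|)}\sum_{x\in\{0,1\}^{d-2}}b_{k-1}\bigl(K_x(C')\cap K_x(C'')\bigr).
\end{equation}
Consequently:
\begin{enumerate}
\item[(a)] $\lambda_{d,k}\ge\mu_{d-2,k-1}/4$;
\item[(b)] if $\Delta$ is a complex on $[d-2]$ generated by $m\ge1$ sets, then
\[
\lambda_{d,k}\ge\frac1{2(m+1)}\sum_{X\subseteq[d-2]}b_{k-1}(\Delta[X]).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The code $C=(C'\times\{00,10\})\cup(C''\times\{00,01\})$ is linked and has at most $2(|C'|+|C''|)$ words. The complex $K_{(x,1,1)}(C)$ is the union of a cone over $K_x(C')$ with apex $d-1$ and a cone over $K_x(C'')$ with apex $d$. The two cones meet in $K_x(C')\cap K_x(C'')$. Now \eqref{E:weave} follows from the Mayer--Vietoris sequence and Lemma \ref{L:linked}.

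For (a), take $C'=C''$ to be a maximizing code. For (b), let $C'$ consist of the indicator vectors of the generators and let $C''=\{1\cdots1\}$. If $x$ has support $X$, the intersection in \eqref{E:weave} is then $\Delta[X]$.
\end{proof}

\subsection{Reducing the Degree}

For $v\in[d]$ and $\epsilon\in\{0,1\}$, let $C^{v,\epsilon}$ be the set of prefixes $c_1\cdots c_{v-1}$ of the words $c\in C$ with $c_v=\epsilon$. For $0\le k\le d$, put $\phi_{d,k}=\mu_{d,k}/\Phi_{d,k}\le1$.

\begin{lemma}\label{L:reduce}
For $k\ge1$,
\begin{equation}\label{E:rec}
\mu_{d,k}\le\sum_{v=1}^d2^{d-v}\mu_{v-1,k-1}.
\end{equation}
If $0\le h<k\le d$ and $V$ is the $(h+1)$-th smallest element of a uniformly random $k$-subset of $[d]$, then $\phi_{d,k}\le\E\,\phi_{V-1,h}$.
\end{lemma}

\begin{proof}
In $K_x(C)$ we have $\lk_<(v)=K_{x_1\cdots x_{v-1}}(C^{v,x_v})$. Summing \eqref{E:links} over $x$ gives
\[
F_k(C)\le\sum_v2^{d-v}\bigl(F_{k-1}(C^{v,0})+F_{k-1}(C^{v,1})\bigr).
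\]
Since $|C^{v,0}|+|C^{v,1}|\le|C|$, Theorem \ref{T:crystal} gives \eqref{E:rec}. Iterating $k-h$ times, we get
\[
\frac{\mu_{d,k}}{2^{d-k}}\le\sum_{v_{h+1}<\dots<v_k}\frac{\mu_{v_{h+1}-1,h}}{2^{v_{h+1}-1-h}}
=\sum_{v_{h+1}<\dots<v_k}\binom{v_{h+1}-1}{h}\phi_{v_{h+1}-1,h},
\]
where the terms with $v_{h+1}\le h$ vanish. The binomial coefficient counts the choices of $v_1<\dots<v_h$ below $v_{h+1}$. Divide by $\binom dk$.
\end{proof}

\section{Obstructions to Large Homology}\label{S:obst}

\subsection{Degree $d-2$}

\begin{proposition}\label{P:codim2}
For $d\ge3$ we have $\mu_{d,d-2}\le d$.
\end{proposition}

\begin{proof}
Fix a code $C$, and let $G$ be the subgraph of the hypercube induced on the words outside $C$. For $x\in G$, let $\delta_x$ be the number of neighbors of $x$ in $C$. By duality, $F_{d-2}(C)=\sum_{x\in G}b_1(K_x(C)^*)$.

The vertices of $K_x(C)^*$ correspond to the $d-\delta_x$ edges $xy$ of $G$ at $x$. Suppose $xy$ has direction $i$. A direction $j\ne i$ is joined to $i$ unless the neighbor of $x$ or of $y$ in direction $j$ lies in $C$. Hence the component of $i$ has at least
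\[
\sigma_{xy}=\max\{1,\,d-\delta_x-\delta_y\}
\]
vertices. The number of components is therefore at most $\sum_y1/\sigma_{xy}$. Subtracting $1=\sum_y1/(d-\delta_x)$ for each non-isolated $x$, we obtain
\[
F_{d-2}(C)\le\sum_{xy\in E(G)}\Bigl(\frac2{\sigma_{xy}}-\frac1{d-\delta_x}-\frac1{d-\delta_y}\Bigr).
\]
Now $d-\delta_x\le\delta_y+\sigma_{xy}\le\sigma_{xy}(\delta_y+1)$, and symmetrically. Thus
\[
\frac{\delta_x+1}{d-\delta_x}+\frac{\delta_y+1}{d-\delta_y}\ge\frac1{\sigma_{xy}}\Bigl(\frac{\delta_x+1}{\delta_y+1}+\frac{\delta_y+1}{\delta_x+1}\Bigr)\ge\frac2{\sigma_{xy}}.
\]
It follows that
\[
F_{d-2}(C)\le\sum_{xy\in E(G)}\Bigl(\frac{\delta_x}{d-\delta_x}+\frac{\delta_y}{d-\delta_y}\Bigr)\le\sum_{x\in G}\delta_x\le d|C|.\qedhere
\]
\end{proof}

\subsection{Degrees Two and Three}

\begin{proposition}\label{P:23}
For all $d$ we have $\mu_{d,2}\le\frac32\,2^d$ and $\mu_{d,3}\le\frac34\,d\,2^d$.
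\end{proposition}

\begin{proof}
The second bound follows from the first and \eqref{E:rec}.

Let $L(C)$ be the complex on $[d]\times\{0,1\}$ generated by the sets $\{(i,c_i):i\in[d]\}$ for $c\in C$. This is the polar complex of \cite{IKR}. It contains $K_x(C)$ as the subcomplex induced on $\{(i,x_i):i\in[d]\}$.

The vertices $u=(i,0)$ and $u'=(i,1)$ are not adjacent in $L=L(C)$. So for any vertex set $W$ containing neither, the Mayer--Vietoris sequence gives
\[
b_2(L[W\cup\{u\}])+b_2(L[W\cup\{u'\}])\le b_2(L[W])+b_2(L[W\cup\{u,u'\}]).
\]
Applying this for $i=1,\dots,d$ in turn yields $F_2(C)\le\sum_{S\subseteq[d]}b_2(L(C|_S))$, where $C|_S$ is the restriction of $C$ to the coordinates in $S$. It therefore suffices to prove that $b_2(L(C))\le\frac32|C|$ for every code.

Order the vertices of $L(C)$ by their first entry, so that $\lk_<((v,\epsilon))=L(C^{v,\epsilon})$. Two generators of a polar complex are disjoint only when their words are complementary. Hence $b_1(L(C^{v,\epsilon}))$ is $1$ if $C^{v,\epsilon}$ consists of exactly two complementary words, and is $0$ otherwise. Let $e_v$ be the number of $\epsilon$ for which it is $1$. Then $e_1=0$, and $b_2(L(C))\le\sum_ve_v$ by \eqref{E:links}.

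Let $p_v$ be the number of prefixes of length $v$ of words of $C$, and let $\pi_v$ be the number of complementary pairs among them. Let $v\ge2$, and consider a complementary pair of prefixes of length $v-1$. If its members have $i$ and $j$ extensions of length $v$, then $i,j\in\{1,2\}$, and there are $ij\le1+\frac32(i+j-2)$ pairs of extensions. Every pair counted by $\pi_v$ arises in this way, with different last letters. Every pair counted by $e_v$ also arises in this way, with equal last letters. Distinct complementary pairs are disjoint, so
\[
\pi_v+e_v\le\pi_{v-1}+\tfrac32(p_v-p_{v-1}).
\]
Summing gives $\sum_ve_v\le\pi_1+\frac32(|C|-p_1)\le\frac32|C|$.
\end{proof}

\subsection{Complexes with Few Generators}

If a code has many words, then $F_k(C)/|C|$ is small because the denominator is large. If it has few words, then each $K_x(C)$ has few generators, and we show that this limits its homology.

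Let $K$ be generated by $m$ sets, and order its ground set. Call a set $v_1<\dots<v_k$ \emph{witnessed} if for every $t\in[k]$ there are $t$ generators, with repetition allowed, whose intersection contains $v_t,\dots,v_k$ and has least element $v_t$.

\begin{lemma}[Witness Lemma]\label{L:witness}
For $k\ge1$, the number of witnessed $k$-sets is at least $b_k(K)$.
\end{lemma}

\begin{proof}
For a face $v_1<\dots<v_k$, let $K_t$ be the complex of sets $I$ of elements before $v_t$ such that $I\cup\{v_t,\dots,v_k\}\in K$. It depends only on $v_t,\dots,v_k$. Apply \eqref{E:links} $k$ times, discarding the zero terms at each stage. Since $b_0\le1$, we find that $b_k(K)$ is at most the number of faces with $b_{t-1}(K_t)\ne0$ for all $t$.

The complex $K_t$ is generated by the parts before $v_t$ of those generators that contain $v_t,\dots,v_k$. Suppose that any $t$ of these parts have a common element. Then their nerve has a complete $(t-1)$-skeleton, so $b_{t-1}(K_t)=\widetilde\beta_{t-2}(K_t)=0$. Thus $b_{t-1}(K_t)\ne0$ gives $t$ parts with empty intersection, as required.
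\end{proof}

\begin{proposition}\label{P:few}
Let $8\le k\le d/2$ and $T=\lfloor\sqrt{2k}\rfloor$. If a complex $K$ on $[d]$ is generated by $m$ sets, then
\[
b_k(K)\le2m\binom dk\,d^6\Bigl(\frac{4k^3}{d}\Bigr)^T.
\]
Consequently $\phi_{d,k}\le2^{k+1}d^6(4k^3/d)^T$.
\end{proposition}

\begin{proof}
Put $\gamma=\sqrt{2k}$, so that $T\le\gamma\le k/2$. If $m\ge d^\gamma$, the bound follows from $b_k\le\binom dk$. Assume $m<d^\gamma$. For $1\le t\le T$ set
\[
u_t=(m^{t-1}d^\gamma)^{1/(k-T)},\qquad w_t=\lceil k^2u_t\rceil.
\]
Then $w_t\le2k^2u_t$ and $w_t^{k-t}\ge k^km^{t-1}d^\gamma$. Order $[d]$ uniformly at random. We count the witnessed sets in two classes.

\emph{Class 1: $v_t$ is among the first $w_t$ elements for every $t\le T$.} The number of such sets is at most
\[
\binom d{k-T}\prod_{t\le T}w_t\le\binom dk\Bigl(\frac{4k^3}d\Bigr)^T\prod_{t\le T}u_t .
\]
In $\prod_tu_t$, the exponent of $m$ is
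\[
\frac{T(T-1)}{2(k-T)}\le\frac{k-T/2}{k-T}\le1+\frac Tk,
\]
and the exponent of $d$ is $\gamma T/(k-T)\le4$. Since $m^{T/k}\le d^2$, we have $\prod_tu_t\le md^6$.

\emph{Class 2: for some $t\le T$, $v_t$ is not among the first $w_t$ elements.} Fix such a $t$, so that $w_t<d$, and fix $t$ generators with intersection $S$. They can serve as witnesses for $v_t$ only if $S$ misses the first $w_t$ elements. This has probability at most $(1-w_t/d)^{|S|}$. When it happens, $v_t$ is the least element of $S$. There are then at most $\binom{|S|}{k-t}$ choices for the later elements, and at most $d^{t-1}$ for the earlier ones.

For $0<p<1$ the binomial theorem gives $\binom Nj(1-p)^N\le p^{-j}$. Summing over the $m^t$ choices of generators, the expected number of sets for this $t$ is at most
\[
m^td^{t-1}\Bigl(\frac d{w_t}\Bigr)^{k-t}\le m\Bigl(\frac dk\Bigr)^kd^{-1-\gamma}\le m\binom dk d^{-1-\gamma}.
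\]
So the expected size of Class 2 is at most $m\binom dkd^{-T}$.

Adding the two classes and using Lemma \ref{L:witness} proves the first assertion. The second follows from Theorem \ref{T:crystal}, since each of the $2^d$ complexes $K_x(C)$ is generated by $|C|$ sets.
\end{proof}

\section{Constructions}\label{S:constr}

\subsection{Random Systems of Linear Equations}

Let $q$ be a prime power and $1\le a\le N$. Choose linear forms $\ell_1,\dots,\ell_N$ on $\mathbb F_q^a$ and scalars $y_1,\dots,y_N\in\mathbb F_q$, independently and uniformly. Let $\Delta=\Delta(N,a,q)$ be the complex of sets $I\subseteq[N]$ for which the equations $\ell_i(z)=y_i$, $i\in I$, have a common solution. It is generated by $q^a$ sets, one for each point $z$.

For $B\subseteq[N]$ and $i\in[N]$, let $p(i)$ be the number of $j<i$ such that exactly one of $i$ and $j$ lies in $B$. Define
\[
w(B)=\prod_{i\in B}\bigl(1-q^{-p(i)}\bigr)\prod_{i\notin B}\bigl(1-q^{-p(i)-1}\bigr).
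\]

\begin{lemma}\label{L:tutte}
We have $\E\,b_a(\Delta)\ge\frac14\sum_{|B|=a}w(B)$.
\end{lemma}

\begin{proof}
First fix forms that span the dual space. Let $\mathcal M$ be their matroid and $\mathcal T_{\mathcal M}$ its Tutte polynomial. We claim that $b_j(\Delta)=0$ for all $j\ne a$ and all $y$, and that the average of $b_a(\Delta)$ over $y$ is $\mathcal T_{\mathcal M}(0,1-1/q)$. The vanishing statement is classical for hyperplane arrangements; see \cite{WaWa}.

We use induction on $N$, allowing $a=0$. For $N=0$ we have $\Delta=\{\emptyset\}$, and the claim holds. For $N\ge1$ there are three cases.
\begin{itemize}
\item If $\ell_N=0$, then $\Delta$ is a cone with probability $1/q$. Otherwise $N$ is not a vertex and may be deleted.
\item If $\ell_N$ is not in the span of the other forms, then $\Delta$ is a cone with apex $N$.
\item In the remaining case, deleting the vertex $N$ gives the complex for $\mathcal M\setminus N$, of rank $a$. The link of $N$ is the complex of the other equations restricted to the hyperplane $\ell_N=y_N$. Its matroid is $\mathcal M/N$, of rank $a-1$, and its right-hand sides are again uniform and independent. By induction and the long exact sequence, $b_j(\Delta)=0$ for $j\ne a$, and $b_a(\Delta)$ is the sum of $b_a$ of the deletion and $b_{a-1}$ of the link.
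\end{itemize}
These are the defining recursions of $\mathcal T_{\mathcal M}(0,1-1/q)$, so the claim follows.

We now use the expansion by activities \cite{Cr}. For a basis $B$ and $j\notin B$, write $\ell_j=\sum_{i\in B}c_{ij}\ell_i$. An element $i\in B$ is \emph{active} if $c_{ij}=0$ for all $j<i$ outside $B$. An element $j\notin B$ is \emph{active} if $c_{ij}=0$ for all $i<j$ in $B$. Then $\mathcal T_{\mathcal M}(s,t)$ is the sum over all bases of $s^{\iota}t^{\eta}$, where $\iota$ and $\eta$ count the active elements inside and outside the basis.

For random forms, a given $a$-set $B$ is a basis with probability $\prod_{i=1}^a(1-q^{-i})>1/4$. Given this, the $c_{ij}$ are independent and uniform. The conditions for different elements to be active involve disjoint sets of these coefficients, and an element $i$ is active with probability $q^{-p(i)}$. Hence the conditional expectation of the term of $B$ in $\mathcal T_{\mathcal M}(0,1-1/q)$ is exactly $w(B)$. Summing over $B$ proves the lemma.
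\end{proof}

We will use the inequality $1-u\ge4^{-u}$, valid for $0\le u\le1/2$.

\subsection{Binary Linear Codes}

\begin{proposition}\label{P:binary}
Let $1\le a\le N-1$, $s=\min\{a,N-a\}$ and $R=N/s$. If $\log R\le s/2$, then
\[
\mu_{N,a}\ge4^{-17}(32R)^{-\log R}\,\Phi_{N,a}.
\]
\end{proposition}

\begin{proof}
Take $q=2$. Then $\Delta=K_y(C)$, where $C$ is the image of the map $z\mapsto(\ell_i(z))_{i\le N}$ and has at most $2^a$ words. By Theorem \ref{T:crystal}, $\mu_{N,a}\ge2^{N-a}\,\E\,b_a(\Delta)$.

Let $t=\lfloor\log R\rfloor$, so that $1\le t\le s/2$. Consider the $a$-sets $B$ that omit $1,\dots,t$ and contain $t+1,\dots,2t$. Their number is
\[
\binom{N-2t}{a-t}\ge\binom Na\Bigl(\frac{a(N-a)}{4N^2}\Bigr)^t\ge\binom Na(8R)^{-t}.
\]
Each of the elements $1,\dots,2t$ contributes a factor of at least $1/2$ to $w(B)$. Every later element has $p(i)\ge t$. Hence $w(B)\ge4^{-t-Z}$, where $Z=\sum_{i>2t}2^{-p(i)}$.

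Choose $B$ uniformly among these sets. The non-members after $2t$ fall into $a-t+1$ gaps between members, on which $p$ takes the values $t,t+1,\dots,a$. By symmetry, each gap has expected size $(N-a-t)/(a-t+1)\le2R$. The same estimate holds with members and non-members exchanged. Therefore $\E Z\le4R\cdot2^{1-t}\le16$. By Jensen's inequality the average of $w(B)$ is at least $4^{-t-16}$. Now apply Lemma \ref{L:tutte}.
\end{proof}

\subsection{Larger Fields}

In low degrees it is better to use a large field and to turn the resulting complex into a polycube with the Weaving Lemma.

\begin{proposition}\label{P:qary}
If $k\ge1$ and $R=d/k\ge4$, then $\lambda_{d,k}\ge2^{d-O(k)}R^{\,k-1-\sqrt{2k-2}}$, with an absolute implied constant.
\end{proposition}

\begin{proof}
For $k=1$, Lemma \ref{L:weave}(b) with $\Delta=\{\emptyset\}$ gives $\lambda_{d,1}\ge2^{d-4}$. Let $k\ge2$ and $a=k-1$.

We first show that if $\rho=N/a$ satisfies $2\le\rho\le q^{a+1}$, then
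\begin{equation}\label{E:qary}
\E\,b_a(\Delta(N,a,q))\ge\tfrac14\,96^{-a}\prod_{j=1}^a\min\{q^j,\rho\}.
\end{equation}
Describe an $a$-set $B$ by the numbers $g_1,\dots,g_a$, where $g_j$ is the length of the run of non-members just before its $j$-th member. Every integer choice with $1\le g_j\le\min\{q^j,\rho-1\}$ fits in $[N]$, and there are at least $\frac13\min\{q^j,\rho\}$ choices for $g_j$. For such a set $B$:
\begin{itemize}
\item each member contributes at least $1/2$ to $w(B)$;
\item the $j$-th run contributes $(1-q^{-j})^{g_j}\ge1/4$;
\item the non-members after the last member contribute at least $4^{-N/q^{a+1}}\ge4^{-a}$ together.
\end{itemize}
So $w(B)\ge32^{-a}$, and Lemma \ref{L:tutte} gives \eqref{E:qary}.

Now put $T=\lceil\sqrt{2a}\rceil\le a+1$, and let $q$ be the power of two with
\[
(2R)^{1/T}\le q<2(2R)^{1/T}.
\]
Let $\Delta=\Delta(d-2,a,q)$. At least half of the sets $X\subseteq[d-2]$ have $|X|\ge(d-2)/2$. For these, $\rho=|X|/a$ satisfies $2\le R/2\le\rho\le2R\le q^{a+1}$. The complex $\Delta[X]$ is distributed as $\Delta(|X|,a,q)$, so \eqref{E:qary} gives
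\[
\E\,b_a(\Delta[X])\ge2^{-O(a)}\prod_{j=1}^aR^{\min\{j/T,1\}}=2^{-O(a)}R^{\,a-(T-1)/2}.
\]
The number of generators of $\Delta$ is $q^a\le4^aR^{a/T}$. By Lemma \ref{L:weave}(b),
\[
\lambda_{d,k}\ge2^{d-O(k)}R^{\,a-(T-1)/2-a/T}.
\]
Finally, $(T-1)/2+a/T\le\sqrt{2a}$.
\end{proof}

\subsection{Random Codes and Layers}

In high degrees we work with the dual complexes. Applying \eqref{E:faces} to expected face numbers is a standard method in random topology; see \cite{Ka}.

\begin{proposition}\label{P:random}
If $r\ge1$ and $R=N/r\ge256$, then
\[
\mu_{N,N-r}\ge\frac{\Phi_{N,N-r}}{16R^2\ln(4R)}.
\]
\end{proposition}

\begin{proof}
Put $j=r-1$ and $\tau=1/(4R)$. Define $p$ by $(1-p)^{2^j}=\tau$, so that $p\le2^{-j}\ln(4R)$. Include each word in $C\subseteq\{0,1\}^N$ independently with probability $p$. A set of size $i$ is a face of $K_x(C)^*$ with probability $(1-p)^{2^i}$. We have $\binom N{j+1}\le R\binom Nj$ and $\binom N{j-1}\le\frac2R\binom Nj$. So by \eqref{E:faces},
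\[
\E\,b_j(K_x(C)^*)\ge\binom Nj\Bigl(\tau-R\tau^2-\frac2R\sqrt\tau\Bigr)\ge\frac\tau2\binom Nj .
\]
By duality, $\E F_{N-r}(C)\ge2^N\frac\tau2\binom Nj$, while $\E|C|=2^Np$. Theorem \ref{T:crystal} gives $\mu_{N,N-r}\ge\frac{\tau}{2p}\binom Nj$, and $\binom Nj\ge\binom Nr/R$.
\end{proof}

The next construction uses every $(r+1)$-th layer of the hypercube. This is a classical way to meet all $r$-dimensional subcubes; see \cite{AKS}.

\begin{proposition}\label{P:layers}
For fixed $r\ge2$ we have $\lambda_{d,d-r}\ge\binom d{r-1}-O(d^{r-2})$.
\end{proposition}

\begin{proof}
Let $2^h$ be the largest power of two that is at most $d$. Choose $v_1,\dots,v_d\in\mathbb F_2^h$ so that every vector occurs. Choose $u\in\mathbb F_2^h$ and $s\in\mathbb Z/(r+1)$ uniformly and independently, and put
\[
D=\Bigl\{x:\sum_ix_iv_i=u\Bigr\},\qquad C=D\cup\{x:x\text{ has weight }s\bmod(r+1)\}.
\]
Every word has a neighbor in $D$, so $C$ is linked. A given word lies in $D$ with probability $2^{-h}<2/d$. Hence $\E|C|\le2^d\bigl(\frac1{r+1}+\frac2d\bigr)$.

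An $i$-dimensional subcube contains words of exactly $i+1$ consecutive weights. Thus every $r$-dimensional subcube meets $C$, while a given $(r-1)$-dimensional subcube misses $C$ with probability at least $(1-2^r/d)/(r+1)$. By duality and \eqref{E:faces},
\[
\E F_{d-r}(C)\ge2^d\Bigl(\frac{1-2^r/d}{r+1}\binom d{r-1}-\binom d{r-2}\Bigr).
\]
Lemma \ref{L:linked} gives $\lambda_{d,d-r}\ge\E F_{d-r}(C)/\E|C|$, and the result follows.
\end{proof}

\section{Proofs of the Main Theorems}\label{S:proofs}

\begin{proof}[\textbf{Proof of Theorem \ref{T:main}}]
Note that $R\ge2$ and $E\ge1$, so absolute constant factors can be absorbed into $R^{O(E)}$.

\emph{Upper bound.} Lemma \ref{L:sweep} gives $\phi_{d,k}\le1/R$, which suffices when $E$ is bounded. So assume that $k\le d/2$ and that $E$ exceeds a large absolute constant. Put
\[
h=\min\bigl\{k-1,\ \lfloor(\log R)^2/100\rfloor\bigr\}.
\]
Then $\sqrt h=\Theta(E)$, and both $h$ and $R$ are large. Let $V$ be as in Lemma \ref{L:reduce}. If $V\le\sqrt R$, the random $k$-set contains $h+1$ elements of size at most $\sqrt R$. Hence
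\[
\mathbb P(V\le\sqrt R)\le(\sqrt R)^{h+1}(k/d)^{h+1}=R^{-(h+1)/2}.
\]
If $V>\sqrt R$, then $N=V-1\ge R^{2/5}$. It follows that $8\le h\le N/2$, that $4h^3\le N^{1/10}$, and that $2^h\le R^{\sqrt h/10}\le N^{\sqrt h/4}$. By Proposition \ref{P:few},
\[
\phi_{N,h}\le2N^{\,6+\sqrt h/4-0.9\lfloor\sqrt{2h}\rfloor}\le N^{-\sqrt h}\le R^{-2\sqrt h/5},
\]
because $0.9\sqrt2-1/4>1$ and $h$ is large. Lemma \ref{L:reduce} now gives $\phi_{d,k}\le2R^{-2\sqrt h/5}$, as required.

\emph{Lower bound.} Let $s=\min\{k,d-k\}$. If $s\ge2$, then passing from $(d,k)$ to $(d-2,k-1)$ replaces $s$ by $s-1$ and $R$ by a number $R'\in[R,2R]$. Also
\[
\Phi_{d-2,k-1}=\frac{k(d-k)}{2d(d-1)}\Phi_{d,k}\ge\frac{\Phi_{d,k}}{4R}.
\]
So Lemma \ref{L:weave}(a) gives
\begin{equation}\label{E:transfer}
\lambda_{d,k}\ge\frac{\phi_{d-2,k-1}}{16R}\,\Phi_{d,k}.
\end{equation}
If $s\ge\max\{64,(\log R)^2\}$, then $\log R'\le\sqrt s+1\le(s-1)/2$. In that case Proposition \ref{P:binary} and \eqref{E:transfer} give
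\begin{equation}\label{E:bulk}
\lambda_{d,k}\ge R^{-O(\log R)}\Phi_{d,k}.
\end{equation}

\emph{Case 1: $R\le256$.} If $s\ge64$, use \eqref{E:bulk}. Only finitely many pairs $(d,k)$ remain, and for these $\lambda_{d,k}>0$ by Lemma \ref{L:limit}.

\emph{Case 2: $R>256$ and $k\le d/2$.} If $k\ge(\log R)^2$, then $E=\log R$ and \eqref{E:bulk} applies. Otherwise $E=\sqrt k$ and $2^k\le R^{\sqrt k}$. Since $\Phi_{d,k}\le2^d(eR)^k$, Proposition \ref{P:qary} gives
\[
\lambda_{d,k}/\Phi_{d,k}\ge2^{-O(k)}R^{-1-\sqrt{2k}}\ge R^{-O(\sqrt k)}.
\]

\emph{Case 3: $R>256$ and $k>d/2$.} If $k\le d-2$, combine \eqref{E:transfer} with Proposition \ref{P:random}. If $k=d-1$, then $R=d$ and $\Phi_{d,k}=2d$, while $\lambda_{d,d-1}=(d-1)/d$ by \cite{MMR}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:total}}]
The upper bound is in Lemma \ref{L:sweep}. For the lower bound, take $k=\lceil d/3\rceil$ in Theorem \ref{T:main}. Then $R\le3$, and $\Phi_{d,k}=\Theta(3^d/\sqrt d)$ by Stirling's formula.
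\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:fixed}}]
The general lower bound follows from Proposition \ref{P:qary}. The general upper bound follows from Proposition \ref{P:few} if $k\ge8$, and from $\mu_{d,k}\le\Phi_{d,k}$ if $k<8$. Proposition \ref{P:23} gives the upper bounds in degrees two and three. By Lemma \ref{L:weave}(a) and Proposition \ref{P:qary}, $\lambda_{d,2}\ge\lambda_{d-2,1}/4=\Omega(2^d)$.

For degree three, put $N=d-2$. Let $C'$ consist of the words of length $N$ and weight at most $1$, and let $C''$ consist of those of weight at least $N-1$. If $x$ has support $X\ne\emptyset,[N]$, then $K_x(C')\cap K_x(C'')$ is the complete bipartite graph between $X$ and its complement. It has $b_2=(|X|-1)(N-|X|-1)$. The sum in \eqref{E:weave} is therefore $\Omega(N^22^N)$, while $|C'|+|C''|=2N+2$. Hence $\lambda_{d,3}=\Omega(d\,2^d)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:codim}}]
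The lower bounds are Proposition \ref{P:layers}. Lemma \ref{L:sweep} gives $\mu_{d,d-r}\le2^{r-1}\binom{d-1}{r-1}$, and Proposition \ref{P:codim2} gives the sharper bound for $r=2$.
\end{proof}

\section{Concluding Remarks and Open Problems}

For clusters, Theorem \ref{T:crystal} reduces each constant $\mu_{d,k}$ to a finite computation. For polycubes we have estimates and not exact values. Two questions about their sharpness remain open.

The first concerns leading constants. We do not know whether $\lambda_{d,k}/\Phi_{d,k}$ converges as $k/d\to\alpha\in(0,1)$. For fixed $r\ge3$, our bounds place $\lambda_{d,d-r}/\binom d{r-1}$ asymptotically between $1$ and $2^{r-1}$, and only for $r=2$ have we closed this gap.

The second concerns fixed degrees. For $k\ge4$, Theorem \ref{T:fixed} locates the exponent of $d$ only within an interval of bounded length. The proof suggests first finding the largest value of $b_k$ for a complex with $d$ vertices and $m$ generators, and deciding whether systems of linear equations over finite fields are extremal for that problem.

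\end{document}
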